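\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ed}{\mathsf{ed}_K}
\newcommand{\tw}{\mathsf{tw}_K}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Steiner Tree in Polynomial Space,\\ Parameterized by Elimination Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Steiner Tree} asks for a cheapest way to connect a set $K$ of terminals in an edge-weighted graph. Jansen and Swennenhuis solved it in polynomial space and $2^{\Oh(s\log s)}\poly(n)$ time, where $s$ is the size of a multiway cut for $K$. Van de Voorde, Verbeken, and Ginis recently lowered the time to $2^{\Oh(s)}\poly(n)$. We give deterministic polynomial-space algorithms for a smaller parameter, the elimination distance $d$ to a terminal-free graph. It is at most $s+1$ and at most the treedepth, and it can be arbitrarily smaller than both.

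The first algorithm handles arbitrary weights, encoded in binary, in $2^{\Oh(d\log d)}\poly(n)$ time. Thus the theorem of Jansen and Swennenhuis holds with $d$ in place of $s$.

The second algorithm takes $2^{\Oh(d)}\,W\,\poly(n,\log W)$ time for integer weights up to $W$, and its space is polynomial in $n$ and $\log W$. This gives single-exponential time for weights of $\Oh(d+\log n)$ bits, and a single-exponential approximation scheme for all weights. Neither algorithm needs a decomposition as input. Whether single-exponential time is possible for exact solutions under arbitrary weights remains open.
\end{abstract}

\section{Introduction}

An instance of \textsc{Steiner Tree} consists of an undirected graph $G$ on $n$ vertices, integer edge weights in $\{0,\dots,W\}$ with $W\ge1$, and a set $K\subseteq V(G)$ of \emph{terminals}. A solution is a tree in $G$ that contains $K$, and we seek one of minimum weight. We use $\Oh^*$ to hide factors polynomial in $n$ and $\log W$. \emph{Polynomial space} means space polynomial in $n$ and $\log W$.

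The dynamic program of Dreyfus and Wagner~\cite{DW} takes $\Oh^*(3^{|K|})$ time and exponential space. Polynomial space is compatible with time $\Oh^*(2^{\Oh(|K|)})$, by a result of Fomin et al.~\cite{FKLPS}. See Meng and Tupker~\cite{MT} for recent progress on the base of the exponent. A second line of work obtains polynomial space on graphs of small \emph{treedepth}~\cite{FY,PW}. In particular, Hegerfeld and Kratsch~\cite{HK} solve unweighted \textsc{Steiner Tree} in polynomial space and randomized time $\Oh^*(3^{\Delta})$, given an elimination forest of depth $\Delta$ for the whole graph. We study a parameter that is bounded by both the number of terminals and the treedepth.

\subparagraph*{Multiway cut}
A multiway cut is a vertex set, possibly containing terminals, whose removal puts the remaining terminals in different components. Jansen and Swennenhuis~\cite{JS} gave a polynomial-space algorithm with running time $\Oh^*(2^{\Oh(s\log s)})$, where $s$ is the minimum size of such a set. They asked whether $\Oh^*(2^{\Oh(s)})$ is possible. Van de Voorde, Verbeken, and Ginis~\cite{VVG} showed that it is. Both algorithms depend on there being only one terminal per component.

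\subparagraph*{Elimination distance}
Suppose that we delete vertices in rounds, taking one vertex per round from every component that still has a terminal. The least number of rounds after which no terminal is left is the \emph{elimination distance to a $K$-free graph}, written $\ed(G)$~\cite{JS}. It is also studied under the name torso treedepth~\cite{DHMMRS}. It is at most the treedepth of $G$, and it ignores terminal-free parts however dense they are. It is also at most $s+1$, and this gap can be arbitrarily large. For example, take $m$ disjoint instances with minimum multiway cut size $s_0$, and add $s_0$ new vertices with arbitrary neighborhoods. Then $s\ge ms_0$, whereas $\ed(G)\le 2s_0+1$.

The second algorithm of~\cite{JS} takes time $\Oh^*(2^{\Oh(\tw(G))})$, where $\tw(G)\le\ed(G)$ is the \emph{$K$-free treewidth}. So it also applies to elimination distance, but it needs exponential space. Our first result shows that the polynomial-space bound of~\cite{JS} carries over from multiway cut to elimination distance.

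\begin{theorem}\label{thm:binary}
\textsc{Steiner Tree} can be solved deterministically in polynomial space and time $\Oh^*(2^{\Oh(d\log d)})$, where $d=\ed(G)$.
\end{theorem}

Our second result removes the logarithm from the exponent, at the price of a factor $W$ in the running time. The space bound has no such factor.

\begin{theorem}\label{thm:single}
\textsc{Steiner Tree} can be solved deterministically in polynomial space and time $\Oh^*(2^{\Oh(d)}\,W)$, where $d=\ed(G)$.
\end{theorem}

So for $W\le 2^{\Oh(d)}\poly(n)$, the running time of~\cite{VVG} holds with $d$ in place of $s$. Theorem~\ref{thm:single} also yields an approximation scheme for arbitrary weights and a polynomial-space bound in terms of $K$-free treewidth (Corollary~\ref{cor:more}). We do not obtain the natural common strengthening of the two theorems, which is time $\Oh^*(2^{\Oh(d)})$ in polynomial space. For very large weights and $s=o(d\log d)$, the bound of~\cite{VVG} therefore remains the better one.

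Both algorithms work along a forest that records the rounds of deletions. The approximation for elimination distances in~\cite{JKW} loses a factor polynomial in the parameter, which would spoil both running times. We therefore prove the following tool.

\begin{theorem}\label{thm:forest}
Given $G$ and $K$, a $K$-elimination forest of depth $\Oh(d)$ can be computed deterministically in time $2^{\Oh(d)}\poly(n)$ and polynomial space, where $d=\ed(G)$.
\end{theorem}

For $K=V(G)$ the parameter is treedepth; see~\cite{NPS} for the corresponding question in that case.

\subparagraph*{Techniques}
As in~\cite{JS}, we cut an optimal tree at the deleted vertices and price each piece by a \textsc{Steiner Tree} computation with few terminals. A solution then assigns a parent to every deleted vertex that it uses, and the only global constraint is that parents form no cycle. For Theorem~\ref{thm:binary} we enforce this by guessing a linear order along each root-to-leaf path of the forest.

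For Theorem~\ref{thm:single} we let cyclic assignments cancel in an exterior algebra. This is the determinant method of Bodlaender et al.~\cite{BCKN}, written with anticommuting variables as in W{\l}odarczyk~\cite{Wlo}. Their dynamic programs store exponentially many coefficients, whereas we compute one at a time. To compute a coefficient of degree $r$, we follow the child of larger degree for $r$ steps and distribute the variables over the branches by repeated halving. This costs $2^{\Oh(r)}$ and lowers a potential by $\Omega(r)$. The halving is in the spirit of~\cite{GS,VSBR}. Weights are handled by evaluation and interpolation, following Lokshtanov and Nederlof~\cite{LN}.

For Theorem~\ref{thm:forest}, recursive balanced separators give a forest that is shallow for an average terminal. The analysis follows that of Charikar and Chatziafratis~\cite{CC} for hierarchical clustering. Multiplicative weights~\cite{AHK} turn this into a distribution over forests that is good for every terminal in expectation. We round the distribution to one forest by cutting along level sets, as in region growing~\cite{LR}, at geometrically increasing scales.

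\subparagraph*{Organization}
Section~\ref{sec:binary} defines $K$-elimination forests and derives Theorem~\ref{thm:binary} from Theorem~\ref{thm:forest}, which is proved in Section~\ref{sec:forest}. Section~\ref{sec:single} proves Theorem~\ref{thm:single}, and Section~\ref{sec:conclusion} discusses what remains open.

We assume throughout that $G$ is connected and $|K|\ge2$. For a vertex set $L$, we write $N(L)$ for the set of vertices outside $L$ that have a neighbor in $L$. Every node of a rooted forest counts as its own ancestor and descendant. Logarithms have base $2$.

\section{Polynomial-space algorithm for arbitrary weights}\label{sec:binary}

For $Z\subseteq V(G)$, let $\st(Z)$ be the minimum weight of a tree in $G$ containing $Z$. It is $0$ if $|Z|\le1$.

\begin{proposition}[Fomin et al.~\cite{FKLPS}]\label{prop:st}
The value $\st(Z)$ can be computed deterministically in time $\Oh^*(7.97^{|Z|})$ and polynomial space.
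\end{proposition}

The result is stated in~\cite{FKLPS} for positive weights. Edges of weight zero can be contracted beforehand.

\subsection{Elimination forests and configurations}

\begin{definition}[$K$-elimination forest]
A \emph{$K$-elimination forest} of a graph $H$ has one rooted tree for each component $C$ of $H$ that contains a terminal. The root of this tree is a vertex $v$ of $C$, and the subtrees of the children of $v$ form a $K$-elimination forest of $C-v$. We put $C_v=C$. The \emph{depth} of the forest is the largest number of nodes on a root-to-leaf path.
\end{definition}

The minimum depth is $\ed(H)$. Every terminal is a node and every leaf is a terminal. The nodes in $C_v$ are the descendants of $v$, and $N(C_v)$ consists of ancestors of $v$.

It is convenient to describe forests by linear orders. For a linear order $\sigma$ on the vertices and a terminal $t$ of $H$, let
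\[
A^H_\sigma(t)=\{u : u\text{ is the $\sigma$-first vertex of some $u$--$t$ path in }H\}.
\]
We omit the superscript when $H=G$. For every subgraph $H'$ of $H$ containing $t$ we have
\begin{equation}\label{eq:mono}
A^{H'}_\sigma(t)\subseteq A^H_\sigma(t)\cap V(H').
\end{equation}

\begin{lemma}\label{lem:orders}
In the forest obtained by always deleting the $\sigma$-first vertex of a component, the set of ancestors of a terminal $t$ is $A^H_\sigma(t)$. Moreover, $\ed(H)=\min_\sigma\max_t|A^H_\sigma(t)|$.
\end{lemma}
\begin{proof}
If $u$ is an ancestor of $t$, then $u$ is first in the connected graph $C_u$, which contains $t$. Conversely, let $u$ be first on a $u$--$t$ path. The path stays in the component of $t$ until one of its vertices is deleted. That vertex is first in the component, so it is $u$. Finally, every forest arises from an order: list its nodes with ancestors first, followed by the remaining vertices.
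\end{proof}

By~\eqref{eq:mono}, taking subgraphs does not increase $\ed$. It therefore suffices to compute the value $\st(K)$. To obtain a tree, go through the edges and delete each one whose removal leaves the optimum unchanged, keeping only the component that contains $K$.

For the rest of this section and in Section~\ref{sec:single}, fix a $K$-elimination forest $T$ of $G$ of depth $\Delta$. It is a tree because $G$ is connected. We assume that its root is a terminal $\rho$. This is harmless, as moving $\rho$ to the front of an order adds at most $\rho$ to each set $A_\sigma(t)$. Let $X=V(T)$ and let $A(t)$ be the set of ancestors of $t$. A \emph{slot} is a pair $\ell=(t,p)$ with $t\in K$ and $p\in A(t)$. There are at most $n^2$ slots.

\begin{definition}[Configuration]
A \emph{configuration} consists of a set $U$ with $K\subseteq U\subseteq X$ and, for each slot $\ell=(t,p)$, a set $Z_\ell\subseteq(U\cap A(t))\setminus\{p,\rho\}$, such that:
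\begin{enumerate}
\item $Z_\ell=\emptyset$ if $p\notin U$; and
\item each vertex of $U\setminus\{\rho\}$ lies in exactly one set $Z_\ell$.
\end{enumerate}
The \emph{parent} of $z\in Z_{(t,p)}$ is $\pi(z)=p$. The configuration is \emph{acyclic} if iterating $\pi$ leads from every vertex of $U$ to $\rho$. Its \emph{cost} is $\sum_{(t,p)}\st(Z_{(t,p)}\cup\{p\})$.
\end{definition}

\begin{lemma}\label{lem:config}
The minimum cost of an acyclic configuration is $\st(K)$.
\end{lemma}
\begin{proof}
Given an acyclic configuration, take the union of optimal trees for the sets $Z_{(t,p)}\cup\{p\}$. It joins each vertex of $U\setminus\{\rho\}$ to its parent, and hence connects $K$. So the cost is at least $\st(K)$.

For the converse, first consider a path with ends $u,v\in X$ and no inner vertex in $X$. If it stays in $C_u$, then $v$ is a descendant of $u$. Otherwise it meets $N(C_u)\subseteq X$, necessarily in $v$, and then $v$ is an ancestor of $u$.

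Now let $F$ be an optimal Steiner tree, rooted at $\rho$, and let $U=V(F)\cap X$. Partition the edges of $F$ into \emph{pieces}. A piece is either an edge with both ends in $U$, or a component of $F-U$ together with its edges to $U$. By the previous paragraph, the vertices of $U$ in one piece are pairwise comparable in $T$. Hence they lie in $A(t)$ for some leaf $t$ of $T$, which is a terminal. The vertex $p$ of the piece that is closest to $\rho$ in $F$ belongs to $U$. Assign the piece to the slot $(t,p)$ and put its other vertices from $U$ into $Z_{(t,p)}$.

A vertex $z\in U\setminus\{\rho\}$ is placed exactly once, by the piece containing the first edge of its path to $\rho$. Its parent lies on that path, so we obtain an acyclic configuration. The pieces assigned to $(t,p)$ all contain $p$, so their total weight is at least $\st(Z_{(t,p)}\cup\{p\})$. The cost is thus at most the weight of $F$.
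\end{proof}

Nodes of $T$ may have many children, so we rebalance it.

\begin{lemma}\label{lem:tree}
In polynomial time we can construct a tree $\B$ with root $\rho$ and height $h\le\Delta+2\log n$, such that:
\begin{itemize}
\item every internal node has exactly two children;
\item the vertices of $X$ are internal nodes, with the same ancestor relation as in $T$; and
\item every slot $(t,p)$ is a leaf, and its ancestors in $X$ are exactly $A(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
Attach each slot $(t,p)$ to $T$ as a child of $t$. Let $m(v)\ge1$ be the number of slots in the subtree of $v$. For each $v\in X$, the lengths $\lfloor\log(m(v)/m(c))\rfloor+1$, taken over the children $c$ of $v$, satisfy Kraft's inequality. Replace the edges from $v$ to its children by the tree of a binary prefix code with these lengths. The logarithms telescope along any path, so each slot has depth at most $\Delta+\log m(\rho)$. Finally, give every node with only one child a \emph{dummy} leaf as its second child.
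\end{proof}

For a node $x$ of $\B$, let $X_x$ be the set of its proper ancestors in $X$, so that $|X_x|\le\Delta$. Let $x$ be internal and $U\subseteq X_x$. The \emph{options} for $(x,U)$ are the set $U'=U$, which is allowed if $x\notin K$, and the set $U'=U\cup\{x\}$, which is allowed if $x\in X$. With an option we associate $I=U'\setminus(U\cup\{\rho\})$. This set contains the new vertex that needs a parent, if there is one.

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
By Theorem~\ref{thm:forest} we may take $\Delta=\Oh(d)$. We define a value $\opt(x,U,\prec,D)$ for a node $x$ of $\B$, a set $U\subseteq X_x$, a linear order $\prec$ on $U$, and a set $D\subseteq U\setminus\{\rho\}$. The set $D$ lists the vertices that must receive their parent in a slot below $x$.

If $x$ is a leaf, the value is $0$ when $D=\emptyset$. It is $\st(D\cup\{p\})$ when $x$ is a slot $(t,p)$ with $p\in U$ and $p\prec z$ for all $z\in D$. In all other cases it is $\infty$. If $x$ has children $x_1,x_2$, then
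\[
\opt(x,U,\prec,D)=\min\ \opt(x_1,U',\prec',D_1)+\opt(x_2,U',\prec',D_2).
\]
The minimum ranges over the options $U'$, the extensions $\prec'$ of $\prec$ to $U'$, and the partitions $(D_1,D_2)$ of $D\cup I$.

\begin{claim}
$\opt(\rho,\emptyset,\emptyset,\emptyset)=\st(K)$.
\end{claim}
\begin{proof}
Fixing a choice at every internal node amounts to choosing a set $U$ with $K\subseteq U\subseteq X$, a position for each $v\in U$ among its proper ancestors in $U$, and a leaf below each $v\in U\setminus\{\rho\}$. The positions are consistent with one linear order on $U$. To see this, insert the vertices with ancestors first. When $v$ is inserted, its proper ancestors in $U$ already appear in the chosen order, so a suitable place for $v$ exists.

If the total value is finite, the choices describe a configuration of that cost in which every parent precedes its children. This configuration is acyclic. Conversely, an acyclic configuration has a linear order with parents first, and its restrictions give choices whose value is the cost. Now apply Lemma~\ref{lem:config}.
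\end{proof}

We evaluate the recurrence without memoization, using Proposition~\ref{prop:st} at the leaves. This takes polynomial space. Consider the calls at a fixed node $x$. Such a call is determined by two pieces of information for each $v\in X_x$. The first is whether $v$ was used and, if so, where it was inserted. The second is how far along the path to $x$ it remained in the set $D$. So there are at most $((\Delta+1)(h+1))^{\Delta}$ calls at $x$.

If $\log n\le\Delta^2$, this number is $2^{\Oh(\Delta\log\Delta)}$. Otherwise it is $(\log n)^{\Oh(\sqrt{\log n})}=n^{o(1)}$. Each call does $\Oh^*(2^{\Oh(\Delta)})$ work of its own, and $\B$ has polynomial size. The theorem follows.
\end{proof}

\section{Computing $K$-elimination forests}\label{sec:forest}

In this section we prove Theorem~\ref{thm:forest}. By Lemma~\ref{lem:orders} it suffices to compute an order $\sigma$ with $|A_\sigma(t)|=\Oh(d)$ for all $t\in K$. We do not optimize constants, and the algorithms do not need to know $d$.

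\subsection{Balanced separators}

Let $H$ have nonnegative rational vertex weights $\mu$ of total $M>0$. A set $S$ is \emph{$\alpha$-balanced} if every component of $H-S$ has weight at most $\alpha M$. The next lemma combines iterative compression~\cite{RSV} with the Lagrangian relaxation used for unbalanced cuts in~\cite{HKPS}.

\begin{lemma}\label{lem:sep}
There is a deterministic polynomial-space algorithm that, given $H$, $\mu$, and $k\ge1$, either outputs a $\frac34$-balanced set of size at most $19k$, or correctly reports that no $\frac12$-balanced set of size at most $k$ exists. Its running time is $2^{\Oh(k)}$ times a polynomial in the input length.
\end{lemma}
\begin{proof}
Suppose that $S$ is $\frac12$-balanced and $|S|\le k$. The components of $H-S$ can be grouped into two sets $V_1,V_2$ of weight at most $2M/3$ each. Indeed, if some component has weight at least $M/3$, take it as $V_1$. Otherwise add components to $V_1$ until its weight reaches $M/3$ or none is left.

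Let $H_i$ be the graph induced by the first $i$ vertices of $H$. Call a set $R$ \emph{good} for $H_i$ if all components of $H_i-R$ have weight at most $3M/4$. We compute good sets of size at most $19k$ for $i=1,2,\dots$ in turn. Adding the $i$th vertex to the previous set gives a good set $R$ for $H_i$ with $|R|\le19k+1$.

Try all partitions $(R_0,R_1,R_2)$ of $R$. For $j=1,2$, compute a set $L_j\supseteq R_j$ in $H_i$ that minimizes
\[
|N_{H_i}(L_j)|+12k\,\mu(L_j)/M .
\]
This function is submodular, so it can be minimized in polynomial time. Accept the set $R'=R_0\cup N_{H_i}(L_1)\cup N_{H_i}(L_2)$ if it is good and has size at most $19k$.

It remains to show that the partition $(R\cap S,R\cap V_1,R\cap V_2)$ is accepted. The candidate $V_j\cap V(H_i)$ has value at most $k+8k$. Hence $|N_{H_i}(L_j)|\le9k$ and $\mu(L_j)\le3M/4$, which gives $|R'|\le19k$. A component of $H_i-R'$ that meets $R$ lies inside $L_1$ or $L_2$. Any other component lies inside a component of $H_i-R$. So $R'$ is good. If no partition is accepted, we can report that $S$ does not exist.
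\end{proof}

\subsection{Small depth on average}

\begin{lemma}\label{lem:avg}
Given positive rational weights $\mu$ on $K$ with polynomially many bits, we can compute in time $2^{\Oh(d)}\poly(n)$ and polynomial space an order $\sigma$ with $\sum_{t\in K}\mu(t)|A_\sigma(t)|\le152\,d\,\mu(K)$.
\end{lemma}
\begin{proof}
Give non-terminals weight $0$. We order a connected graph $H$ that contains a terminal as follows, starting with $H=G$. Run Lemma~\ref{lem:sep} for $k=1,2,\dots$ until it returns a set $S_H$. List $S_H$ first, and then order the components of $H-S_H$ recursively. Terminal-free components are ordered arbitrarily. If $k_H$ is the minimum size of a $\frac12$-balanced set in $H$, then $|S_H|\le19k_H$. The set $A_\sigma(t)$ is contained in the union of the sets $S_H$ over the calls with $t\in V(H)$. Summing over all calls,
\[
\sum_t\mu(t)|A_\sigma(t)|\le19\sum_H k_H\,\mu(H).
\]

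Let $\sigma^*$ be an order with $|A_{\sigma^*}(t)|\le d$ for all $t$. Let $w(v)$ be the total weight of the terminals $t$ with $v\in A_{\sigma^*}(t)$, so that $\sum_vw(v)\le d\,\mu(K)$. The $\sigma^*$-first vertex $v$ of a connected subgraph $C$ satisfies $w(v)\ge\mu(C)$. Therefore $\{v\in V(H):w(v)>\mu(H)/2\}$ is $\frac12$-balanced in $H$. The graphs $H$ containing a fixed vertex $v$ form a chain whose weights shrink by a factor of at least $4/3$ per step. Hence
\[
\sum_Hk_H\,\mu(H)\ \le\ \sum_v\ \sum_{H\ni v,\ \mu(H)<2w(v)}\mu(H)\ \le\ \sum_v8w(v)\ \le\ 8d\,\mu(K).
\]

There are at most $n$ calls, so for the running time it suffices to show $k_H\le d$. While $H$ has a component of more than half its original weight, delete the $\sigma^*$-first vertex of that component. These components are nested. So all deleted vertices lie in $A_{\sigma^*}(t)$ for any terminal $t$ of the last one.
\end{proof}

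\begin{lemma}\label{lem:mw}
In time $2^{\Oh(d)}\poly(n)$ and polynomial space we can compute $n^2$ orders such that a uniformly random order $\sigma$ from this list satisfies $\E|A_\sigma(t)|\le609\,d$ for every $t\in K$.
\end{lemma}
\begin{proof}
Let $\sigma_i$ be the output of Lemma~\ref{lem:avg} for the weights $\mu_i(t)=(1+1/n)^{\sum_{j<i}|A_{\sigma_j}(t)|}$. For $0\le a\le n$ we have $(1+1/n)^a\le1+2a/n$. Thus $\mu_{i+1}(K)\le(1+304d/n)\,\mu_i(K)$, and after $n^2$ rounds every terminal has weight at most $n\,e^{304dn}$. Since $\ln(1+1/n)\ge1/(2n)$, we get
\[
\sum_{j\le n^2}|A_{\sigma_j}(t)|\le2n\ln n+608\,dn^2\le609\,dn^2. \qedhere
\]
\end{proof}

\subsection{Small depth for all terminals}

From now on $\sigma$ is a random order from the list of Lemma~\ref{lem:mw}. Probabilities over $\sigma$ can be computed exactly by going through the list. Put $\Phi_H(t)=\E|A^H_\sigma(t)|$, which is at most $609d$ by~\eqref{eq:mono}. The next lemma finds vertices to delete such that every terminal can pay for its new ancestors by a drop in $\Phi$.

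\begin{lemma}\label{lem:phase}
Let $H$ be a connected induced subgraph of $G$ containing a terminal. In time $2^{\Oh(d)}\poly(n)$ and polynomial space we can compute a nonempty sequence $Z$ of distinct vertices of $H$ such that, for every order $\sigma'$ that starts with $Z$ and every terminal $t$ of $H$,
\[
|A^H_{\sigma'}(t)\cap Z|\le10^4\bigl(\Phi_H(t)-\Phi_{H_t}(t)\bigr).
\]
Here $H_t$ is the component of $H-Z$ containing $t$. If $t\in Z$, then $H_t$ is empty and $\Phi_{H_t}(t)=0$.
\end{lemma}
\begin{proof}
All neighborhoods in this proof are taken in $H$. We proceed in stages $\delta=1,2,4,\dots$. At the start of stage $\delta$ we have a sequence $Z$, a \emph{core} $Y\subseteq V(H)$, and a set $B_\sigma\subseteq V(H)$ for each order in the list, such that:
\begin{enumerate}
\item[(I1)] $Y\cap Z=\emptyset$, $N(Y)\subseteq Z$, and $|Z|\le32\delta$;
\item[(I2)] $|B_\sigma|=\delta$, and $\Pr[B_\sigma\subseteq A^H_\sigma(t)]\ge7/8$ for every terminal $t\in Y$.
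\end{enumerate}
Initially $Z$ is empty, $Y=V(H)$, and $B_\sigma$ consists of the $\sigma$-first vertex of $H$. We stop once $Y$ contains no terminal. By (I2), every stage that is executed has $\frac78\delta\le609d$.

In stage $\delta$, define $y(u)=\Pr[u\in B_\sigma]$, so that $y(H)=\delta$. Apply Lemma~\ref{lem:sep} to $H$, $y$, and $k=64\delta$. This takes time $2^{\Oh(d)}\poly(n)$.

\subparagraph*{Case 1: a $\frac34$-balanced set $S$ is found}
Append $S\cap Y$ to $Z$ and set $Y=\emptyset$. Now $|Z|\le32\delta+19\cdot64\delta=1248\delta$.

\subparagraph*{Case 2: no $\frac12$-balanced set of size at most $64\delta$ exists}
Then deleting at most $64\delta$ vertices from $H$ always leaves a component of $y$-weight more than $\delta/2$. This component is unique, and we call it \emph{heavy}. For each $\sigma$, repeat the following $2\delta$ times, starting from $H$: delete the $\sigma$-first vertex of the current heavy component. Let $B'_\sigma$ be the set of deleted vertices and $C_\sigma$ the final heavy component. The heavy components are nested, so
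\begin{equation}\label{eq:stem}
N(C_\sigma)\subseteq B'_\sigma\qquad\text{and}\qquad B'_\sigma\subseteq A^H_\sigma(t)\ \text{ for every terminal }t\in C_\sigma .
\end{equation}
Let $f(u)=\Pr[u\notin C_\sigma]$ and $L_\tau=\{u:f(u)\le\tau\}$.

\begin{claim}\label{claim:level}
Some $\tau\in[\frac1{16},\frac18]$ satisfies $|N(L_\tau)|\le32\delta$ and $y(L_\tau)\ge\delta/4$.
\end{claim}
\begin{proof}
Let $y'(u)=\Pr[u\in B'_\sigma]$. If $u$ and $v$ are adjacent, then $f(u)-f(v)\le y'(u)$ by~\eqref{eq:stem}. So $u\in N(L_\tau)$ only if $f(u)-y'(u)\le\tau<f(u)$. The average of $|N(L_\tau)|$ over the interval is therefore at most $16\sum_uy'(u)=32\delta$.

The second inequality holds for every $\tau$ in the interval. Draw $32$ orders independently from the list. The union of their sets $B'_\sigma$ has at most $64\delta$ vertices. Deleting it leaves a heavy component, which is contained in all $32$ components $C_\sigma$. Taking expectations,
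\[
\delta/2<\sum_uy(u)(1-f(u))^{32}\le y(L_\tau)+(15/16)^{32}\,\delta\le y(L_\tau)+\delta/4 . \qedhere
\]
\end{proof}

There are at most $n+1$ distinct sets $L_\tau$, so we can find one as in the claim. Append $N(L_\tau)\cap Y$ to $Z$, and then replace $Y$ by $Y\cap L_\tau$ and each $B_\sigma$ by $B'_\sigma$. Invariant (I1) now holds for $2\delta$. So does (I2), by~\eqref{eq:stem} and $\tau\le1/8$.

\subparagraph*{Analysis}
Fix a terminal $t$ of $H$, and let $\delta$ be the stage in which it leaves the core. Below, $Y$, $B_\sigma$, and $y$ refer to the start of that stage.

At the end of the stage we have $|Z|\le1248\delta$. A vertex $u$ appended later lies in the new core, which does not contain $t$. By (I1), every $u$--$t$ path then contains a vertex appended before $u$. Hence $|A^H_{\sigma'}(t)\cap Z|\le1248\delta$.

By (I1), $H_t$ lies inside $Y$. In Case~1 it therefore avoids $S$. In Case~2 it avoids $N(L_\tau)$, and since $t\notin L_\tau$ it also avoids $L_\tau$. Either way $y(H_t)\le3\delta/4$. Using~\eqref{eq:mono} and (I2),
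\[
\Phi_H(t)-\Phi_{H_t}(t)\ \ge\ \E|A^H_\sigma(t)\setminus V(H_t)|\ \ge\ \E|B_\sigma\setminus V(H_t)|-\frac\delta8\ =\ \delta-y(H_t)-\frac\delta8\ \ge\ \frac\delta8 .
\]
As $8\cdot1248<10^4$, the inequality of the lemma follows. The drop is positive, so $H_t\ne H$ and $Z$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Starting with $H=G$, list the sequence $Z$ of Lemma~\ref{lem:phase} and then order the components of $H-Z$ recursively. Terminal-free components are ordered arbitrarily. This takes at most $n$ applications of the lemma. For the resulting order $\sigma'$ and a terminal $t\notin Z$ we have $A^H_{\sigma'}(t)\setminus Z=A^{H_t}_{\sigma'}(t)$. For $t\in Z$ we have $A^H_{\sigma'}(t)\subseteq Z$. The bounds of Lemma~\ref{lem:phase} thus telescope to $|A_{\sigma'}(t)|\le10^4\,\Phi_G(t)=\Oh(d)$.
\end{proof}

\section{Single-exponential time algorithm in polynomial space}\label{sec:single}

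We return to the trees $T$ and $\B$ of Section~\ref{sec:binary}. Let $P(\xi)=\sum\xi^{\mathrm{cost}}$, where the sum ranges over all acyclic configurations. By Lemma~\ref{lem:config}, $\st(K)$ is the lowest degree occurring in $P$. Our main task is to evaluate $P$ at a given element $\xi$ of a prime field $\F_q$.

\subsection{Cancelling cycles}

Consider the exterior algebra over $\F_q$ with generators $a_v,b_v$ for $v\in X\setminus\{\rho\}$, and put $b_\rho=0$. The generators anticommute and have square zero. We call them \emph{tokens}, and write $\tok(I)$ for the set of tokens of the vertices in $I$. An element is \emph{even} if all its monomials have even degree. Even elements commute with everything.

Order the tokens so that $b_v$ directly follows $a_v$. For a set $D$ of tokens, $F[D]$ is the coefficient in $F$ of the product of $D$ in increasing order. We write $\langle F\rangle_r$ for the homogeneous part of $F$ of degree $r$.

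For $I\subseteq X\setminus\{\rho\}$, define a linear map $\partial_I$ as follows. It sends $M\prod_{v\in I}a_vb_v$ to $M$ whenever $M$ is a monomial without tokens of $I$. It sends monomials that miss some token of $I$ to zero. Then:
\begin{itemize}
\item $(\partial_IF)[D]=F[D\cup\tok(I)]$ if $D\cap\tok(I)=\emptyset$;
\item $\partial_I\partial_J=\partial_{I\cup J}$ if $I\cap J=\emptyset$; and
\item $\partial_I(FF')=(\partial_IF)F'$ if $F'$ involves no token of $I$.
\end{itemize}

We define an element $F^U_x$ for each node $x$ of $\B$ and each $U\subseteq X_x$. If $x$ is a slot $(t,p)$ with $p\in U$, then
\begin{equation}\label{eq:leaf}
F^U_x=\sum_{Z\subseteq U\setminus\{p,\rho\}}\xi^{\st(Z\cup\{p\})}\prod_{z\in Z}a_z(b_z-b_p).
\end{equation}
For all other leaves, $F^U_x=1$. If $x$ has children $x_1,x_2$, then we sum over the options for $(x,U)$:
\begin{equation}\label{eq:node}
F^U_x=\sum_{U'}\partial_I\bigl(F^{U'}_{x_1}F^{U'}_{x_2}\bigr).
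\end{equation}
By induction, $F^U_x$ is even and involves only tokens of $U\setminus\{\rho\}$.

\begin{lemma}\label{lem:cancel}
$F^\emptyset_\rho=P(\xi)$.
\end{lemma}
\begin{proof}
The tokens of $v$ occur only at leaves below $v$. So when we unfold~\eqref{eq:node}, all maps $\partial_I$ can be moved to the front:
\[
F^\emptyset_\rho=\sum_{K\subseteq U\subseteq X}\partial_{U\setminus\{\rho\}}\prod_{\text{slots }\ell}F_\ell^{U\cap X_\ell}.
\]
Expand the product by choosing a set $Z_\ell$ in~\eqref{eq:leaf} for every slot. A choice can contribute only if each $a_v$ with $v\in U\setminus\{\rho\}$ occurs exactly once, that is, only if it forms a configuration. The contribution of a configuration is
\[
\xi^{\mathrm{cost}}\cdot\partial_{U\setminus\{\rho\}}\prod_{z\in U\setminus\{\rho\}}a_z(b_z-b_{\pi(z)}).
\]
If $\pi$ has a cycle, the linear forms $b_z-b_{\pi(z)}$ on the cycle sum to zero, so their product vanishes. If $\pi$ is acyclic, multiply the factors with parents first. When we reach $z$, either $b_{\pi(z)}=0$ or $b_{\pi(z)}$ is already a factor. By induction the product equals $\prod_za_zb_z$, and the contribution is $\xi^{\mathrm{cost}}$.
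\end{proof}

\subsection{Computing one coefficient at a time}

Evaluating~\eqref{eq:node} directly would be too slow, since each token could leave the current path at any of $h$ levels. We instead process many levels at once, with the help of the following lemma.

\begin{lemma}\label{lem:product}
Let $E_1,\dots,E_m$ be homogeneous of known degrees $k_1,\dots,k_m$ with sum $k$, and let $|D|=k$. Then $(E_1\cdots E_m)[D]$ can be computed by querying each $E_i$ for at most $9^k$ coefficients of degree $k_i$. Apart from the queries, this takes $9^k\poly(m,n,\log q)$ time and $\poly(m,n,\log q)$ space.
\end{lemma}
\begin{proof}
If $k=0$, query each factor once. Otherwise let $i$ be minimal with $k_1+\dots+k_i\ge k/2$. The products $E_{<i}$ and $E_{>i}$ of the factors before and after $E_i$ each have degree at most $k/2$. The desired coefficient is
\[
\sum\pm\,E_{<i}[D_1]\cdot E_i[D_2]\cdot E_{>i}[D_3],
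\]
summed over the at most $3^k$ partitions $(D_1,D_2,D_3)$ of $D$ with the right sizes. The sign is that of the permutation that sorts the concatenation of the three sets. Compute the outer coefficients recursively. Each factor, and each subproduct that arises, is visited at most $3^{k+k/2+k/4+\cdots}\le9^k$ times.
\end{proof}

\begin{lemma}\label{lem:eval}
Given a prime $q$ and $\xi\in\F_q$, the value $P(\xi)$ can be computed in time $2^{\Oh(\Delta)}\poly(n,\log W,\log q)$ and space $\poly(n,\log W,\log q)$.
\end{lemma}
\begin{proof}
We give a recursive procedure for $F^U_x[D]$. By Lemma~\ref{lem:cancel} it suffices to call it for $F^\emptyset_\rho[\emptyset]$. If $D\not\subseteq\tok(U\setminus\{\rho\})$, it returns $0$. So we may assume that $r=|D|\le2\Delta$.

Suppose that $x$ is a leaf. In~\eqref{eq:leaf}, only the set $Z=\{z:a_z\in D\}$ can contribute. Since $b_p^2=0$, the product for this set has at most $|Z|+1$ nonzero terms. The coefficient therefore takes one use of Proposition~\ref{prop:st} and polynomial further time.

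Now let $x$ be internal. A \emph{step} from $(x,U,r)$ consists of:
\begin{itemize}
\item an option $U'$, with its set $I$;
\item a child $x'$ of $x$, whose sibling we call $y$; and
\item integers $0\le k\le r'$ with $r'+k=r+2|I|$, where $k=r'$ is allowed only if $x'$ is the first child.
\end{itemize}
For a given option, each way to split the degree $r+2|I|$ between the two children corresponds to exactly one step. So~\eqref{eq:node} gives
\begin{equation}\label{eq:step}
\langle F^U_x\rangle_r=\sum_{\text{steps}}\partial_I\bigl(\langle F^{U'}_{x'}\rangle_{r'}\,\langle F^{U'}_y\rangle_k\bigr).
\end{equation}

Let $\lambda=\max\{r,1\}$. A \emph{trace} is a sequence of steps that starts from $(x,U,r)$, in which each further step starts from the triple $(x',U',r')$ of the previous one. It ends after $\lambda$ steps, or earlier if it reaches a leaf. For a trace with $j$ steps, denote the data of step $i$ by $U_i,I_i,x_i,y_i,r_i,k_i$, and let $J=I_1\cup\dots\cup I_j$. Substitute~\eqref{eq:step} into itself. The element $F^{U_i}_{y_i}$ involves no token of $I_{i'}$ for $i'>i$, so the maps $\partial$ move to the front, and we obtain
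\begin{equation}\label{eq:trace}
F^U_x[D]=\sum_{\text{traces}}\Bigl(\langle F^{U_j}_{x_j}\rangle_{r_j}\prod_{i=1}^j\langle F^{U_i}_{y_i}\rangle_{k_i}\Bigr)[D\cup\tok(J)].
\end{equation}
The procedure enumerates the traces and evaluates each summand by Lemma~\ref{lem:product}. Queries are answered by recursive calls. The nesting depth is at most $h$, so the space bound holds. Each call does $2^{\Oh(\Delta)}\poly(n,\log W,\log q)$ work of its own. It remains to count the calls.

\begin{claim}
Let $\varphi=r+3h(x)$, where $h(x)$ is the height of the subtree of $x$. The recursion tree for $F^U_x[D]$ has at most $2^{36\varphi}$ nodes.
\end{claim}
\begin{proof}
We use induction on $h(x)$. The bound is clear for a call that does not recurse. Otherwise, each product in~\eqref{eq:trace} has at most $\lambda+1$ factors and degree $r+2|J|\le3\lambda$. A trace is determined by its path, its options, and the numbers $k_i$, whose sum is at most $3\lambda$. So there are at most $2^\lambda\cdot2^\lambda\cdot2^{4\lambda}$ traces. The number of direct recursive calls is thus at most $2^{6\lambda}(\lambda+1)\,9^{3\lambda}\le2^{17\lambda}$.

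Each of these calls generates at most $2^{36(\varphi-\lambda/2)}$ nodes:
\begin{itemize}
\item For a call at $y_i$ we have $k_i\le(r_{i-1}+2)/2\le r/2+i$, where $r_0=r$, and $h(y_i)\le h(x)-i$. Its potential is at most $\varphi-r/2-2i\le\varphi-\lambda/2$.
\item For a call at $x_j$ with $j=\lambda$ we have $r_j\le r+2\lambda$ and $h(x_j)\le h(x)-\lambda$. Its potential is at most $\varphi-\lambda$.
\item A call at $x_j$ with $j<\lambda$ is at a leaf. It generates one node, and $\varphi\ge\lambda$.
\end{itemize}
In total there are at most $1+2^{17\lambda}\cdot2^{36\varphi-18\lambda}\le2^{36\varphi}$ nodes.
\end{proof}

The initial call has $\varphi=3h\le3\Delta+6\log n$. Hence there are $2^{\Oh(\Delta)}\poly(n)$ calls.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Theorem~\ref{thm:forest} we may take $\Delta=\Oh(d)$. A configuration has fewer than $n$ nonempty slots, so $P$ has degree at most $N=n^2W$. For $0\le B\le N$, let $c_B$ be the number of acyclic configurations of cost at most $B$. We find $\st(K)$ by binary search for the least $B$ with $c_B\ne0$.

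Let $q>N+1$ be a prime. For $|i|\le N$, the sum $\sum_{\xi\in\F_q^*}\xi^i$ equals $-1$ if $i=0$ and $0$ otherwise. Therefore
\[
c_B\equiv-\sum_{\xi\in\F_q^*}P(\xi)\sum_{j=0}^B\xi^{-j}\pmod q .
\]
The inner sum is geometric and can be evaluated in time $\poly(\log q)$. So $c_B\bmod q$ takes $q-1$ applications of Lemma~\ref{lem:eval}, and only a running total has to be stored.

There are at most $2^n(n^2)^n\le2^{3n^2}$ configurations. Hence $c_B=0$ if and only if $c_B$ is divisible by each of the $3n^2+1$ smallest primes above $N+1$. By Chebyshev's bound these primes are $\Oh(N\log N)$. We find them by testing consecutive integers for primality~\cite{AKS}. The total time is $\Oh^*(2^{\Oh(d)}W)$, and the space is polynomial in $n$ and $\log W$.
\end{proof}

\begin{corollary}\label{cor:more}
The following hold for deterministic algorithms.
\begin{enumerate}
\item For $0<\varepsilon\le1$, a Steiner tree of weight at most $(1+\varepsilon)\,\st(K)$ can be computed in time $2^{\Oh(\ed(G))}\poly(n,\log W,1/\varepsilon)$ and space $\poly(n,\log W,\log(1/\varepsilon))$.
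\item \textsc{Steiner Tree} can be solved in polynomial space and time $\Oh^*(|K|^{\Oh(\tw(G)+1)}\,W)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item, let $M$ be the least integer such that the edges of weight at most $M$ connect $K$. Then $M\le\st(K)\le nM$, and the case $M=0$ is trivial. Delete the edges of weight above $nM$. Divide the other weights by $\varepsilon M/n$, round down, and apply Theorem~\ref{thm:single}. The new weights are at most $n^2/\varepsilon$, and rounding loses at most $\varepsilon M$ on any tree.

For the second item, consider a tree $K$-free decomposition of width $k=\tw(G)$, as defined in~\cite{JS}. Take a centroid bag with respect to the terminals, and omit from it the terminal-free part that does not count towards the width. Deleting the remaining at most $k+1$ vertices leaves at most half of the terminals in each component. The decomposition restricts to these components, so $\ed(G)\le(k+1)(\log|K|+1)$. Now apply Theorem~\ref{thm:single}.
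\end{proof}

\section{Conclusion}\label{sec:conclusion}

We extended the polynomial-space algorithms for \textsc{Steiner Tree} from multiway cuts to the elimination distance to a terminal-free graph. The running time is slightly superexponential for arbitrary weights, and single-exponential for weights of $\Oh(d+\log n)$ bits.

The main question left open is whether time $\Oh^*(2^{\Oh(d)})$ is possible in polynomial space for arbitrary weights. Our first algorithm pays the factor $\log d$ in the exponent for guessing linear orders. The second avoids orders through cancellation, but the cancelling terms can be far cheaper than the optimum, and we could isolate the first surviving term only by interpolation. The rank-based method of~\cite{BCKN,JS} has neither drawback, but it stores bases of exponential size.

It would also be useful to reduce the large constants in Theorems~\ref{thm:single} and~\ref{thm:forest}. Finally, one can ask for single-exponential time and polynomial space in terms of $K$-free treewidth. The results of Pilipczuk and Wrochna~\cite{PW} on pathwidth suggest that this is much harder, and it may be impossible.

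\end{document}
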